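\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}[2]{\mathbb{D}(#1\Vert #2)}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\pn}{{\otimes n}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\qh}{\widehat{q}_{\bZ}}
\newcommand{\Cn}{C_{\textnormal{no-CSI}}(\delta)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Covert Capacity of Non-Coherent Rayleigh-Fading Channels:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short and self-contained proof is given of the formula of Tahmasbi, Savard,
and Bloch for the covert capacity of the non-coherent fast Rayleigh-fading
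channel. The converse applies the Donsker--Varadhan inequality to one explicit
test function and needs no information about optimal input distributions. The
argument also shows that on-off keying with a fixed amplitude is optimal, as
those authors conjectured, so that the capacity is a maximum over a single real
variable.
\end{abstract}

\section{Introduction}
A transmitter that must stay hidden from a warden can typically convey only on
the order of $\sqrt n$ nats in $n$ uses of a noisy channel~\cite{Bash}. The best
constant in this \emph{square root law} is called the \emph{covert capacity}.
For discrete memoryless channels, it was determined by Wang, Wornell, and
Zheng~\cite{WWZ} and by Bloch~\cite{Bloch}, and it is the largest ratio between
an average relative entropy at the receiver and the square root of half a
$\chi_2$ divergence at the warden.

Tahmasbi, Savard, and Bloch~\cite{TSB} proved that a formula of the same kind
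holds for fast Rayleigh fading without channel state information. The difficulty
lies in the unbounded alphabets. A good input distribution might change with the
block length and send mass to infinity, and relative entropy need not then be
close to half the $\chi_2$ divergence. Building on~\cite{Smith,ATS}, the converse
in~\cite{TSB} therefore studies the optimal input for each block length. It
establishes existence, derives optimality conditions, controls the Lagrange
multiplier, proves finiteness of the support by analytic continuation, and clips
the amplitudes before comparing the two divergences. On numerical evidence,
\cite{TSB} also conjectures that two mass points suffice.

This paper gives a direct proof of the theorem, and of the conjecture with it
(Theorem~\ref{th:main} in Section~\ref{sec:model}). We know of no earlier proof
of the conjecture, and of no proof of the theorem other than that of~\cite{TSB}.
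The main observation is that the information per unit energy at the receiver is
a \emph{concave} function of the input energy, whereas the mean shift per unit
energy of the warden's likelihood ratio is a \emph{convex} one. For the best
on-off amplitude, the two curves are tangent after scaling, so one lies above the
other. Once its tail is made linear, the likelihood ratio becomes a statistic
whose mean dominates the information carried by every input symbol, however
large. The Donsker--Varadhan inequality~\cite{DV} then bounds the throughput of
any code.

The general tools we use are known. The closest converses are
\cite[Theorem~3]{WWZ} and the bound of Bouette, Luzzi, and Wang for additive
noise~\cite[Theorem~1]{BLW}. Both take the form $\sqrt{2\Var}$ of a fixed
statistic when the receiver and the warden share one channel, and the tilting
argument in~\cite{BLW} amounts to the Donsker--Varadhan inequality for the
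logarithm of the noise density. Measuring information against the zero input is
familiar from capacity per unit cost~\cite{Verdu}. Our achievability proof
follows~\cite{WWZ} in using a secret random codebook and Chebyshev's inequality,
and follows~\cite{Bloch,TSB} in shortening the key by channel resolvability, with
a one-shot bound as in~\cite{Hayashi}. What is new here is the tangency argument
and the test function built from it. No lemma of~\cite{TSB} is used.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:model} recalls
the model and states the theorem. Section~\ref{sec:proof} contains the proof,
with achievability in Section~\ref{sec:ach} and the converse in
Section~\ref{sec:conv}.

\section{Notation and Conventions}
\label{sec:notation}
Logarithms are natural. For a density $P$ and a function $\varphi$, we write
$\E_P[\varphi]$ and $\Var_P(\varphi)$ for the mean and variance of $\varphi$
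under $P$, and $P^\pn$ for the $n$-fold product of $P$. The relative entropy is
$\D{P}{Q}\eqdef\E_P[\log(P/Q)]$, the $\chi_2$ divergence is
$\chi_2(P\Vert Q)\eqdef\E_Q[(P/Q-1)^2]$, and $\I$ denotes mutual information.
Bold letters are sequences of length $n$. Constants implied by $O(\cdot)$ do not
depend on $n$.

\section{System Model and Main Result}
\label{sec:model}
We work with the normalized model of~\cite{TSB}. The input $x\in[0,\infty[$ is
the energy of the transmitted symbol. The channel is memoryless, and the
energies $Y,Z\in[0,\infty[$ seen by the receiver and by the warden have the
exponential densities
\begin{align}
p_x(y)\eqdef\frac{1}{1+\theta_m^2x}\exp\Big(-\frac{y}{1+\theta_m^2x}\Big)
\quad\text{and}\quad
q_x(z)\eqdef\frac{1}{1+x}\exp\Big(-\frac{z}{1+x}\Big),
\end{align}
where $\theta_m>0$. We put $p_{\mathbf x}\eqdef\prod_ip_{x_i}$ and
$q_{\mathbf x}\eqdef\prod_iq_{x_i}$.

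The message $W$ is uniform on $\{1,\dots,M_n\}$. As in~\cite{TSB}, the
legitimate users share a secret key $S$, independent of $W$, whose alphabet and
distribution are unrestricted. An $(M_n,n)$ code maps $(W,S)$ to an input $\bX$
and maps $(\bY,S)$ to an estimate $\widehat W$. Let $\qh$ be the density of the
warden's observation $\bZ$, and set
\begin{align}
\epsilon_n\eqdef\Prob(\widehat W\neq W),\qquad D_n\eqdef\D{\qh}{q_0^\pn}.
\end{align}
For $\delta>0$, a throughput $R$ is \emph{$\delta$-achievable} if some sequence
of codes satisfies
\begin{align}
\label{eq:def}
\log M_n=\omega(\log n),\quad \lim_{n\to\infty}\epsilon_n=0,\quad
\limsup_{n\to\infty}D_n\leq\delta,\quad
\liminf_{n\to\infty}\frac{\log M_n}{\sqrt{nD_n}}\geq R.
\end{align}
The supremum of these throughputs is the covert capacity $\Cn$.

\begin{theorem}
\label{th:main}
Denote by $\widetilde\Omega^{>0}$ the set of finitely supported probability
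measures on $]0,1[$. For every $\delta>0$,
\begin{align}
\Cn&=\sup_{\mu\in\widetilde\Omega^{>0}}\sqrt2\,
\frac{\E_\mu\big[\theta_m^2X-\log(1+\theta_m^2X)\big]}
{\sqrt{\E_{\mu\otimes\mu}\big[\frac{X_1X_2}{1-X_1X_2}\big]}}
\label{eq:sup}\\
&=\max_{x\in]0,1]}x^{-1}\sqrt{2(1-x^2)}\,
\big(\theta_m^2x-\log(1+\theta_m^2x)\big)\;\leq\;\sqrt2\,\theta_m^2.
\label{eq:max}
\end{align}
The capacity is achieved by on-off keying between $0$ and a point $u\in\,]0,1[$
that depends only on $\theta_m$.
\end{theorem}

The main theorem of~\cite{TSB} consists of~\eqref{eq:sup}, the upper bound
$\sqrt2\,\theta_m^2$, and the maximum in~\eqref{eq:max} as a \emph{lower} bound.
The equality in~\eqref{eq:max} and the last sentence of Theorem~\ref{th:main}
settle the conjecture made there.

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}
Write $a\eqdef\theta_m^2$. Direct integration gives
\begin{align}
g(x)&\eqdef\D{p_x}{p_0}=ax-\log(1+ax),\\
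\int_0^\infty\frac{q_xq_{x'}}{q_0}&=\frac{1}{1-xx'}\qquad\text{whenever }xx'<1.
\label{eq:kernel}
\end{align}
The information per unit energy,
\begin{align}
G(x)\eqdef\frac{g(x)}{x}=a-\int_0^1\frac{a\,d\tau}{1+a\tau x},\qquad G(0)\eqdef0,
\end{align}
is concave on $[0,\infty[$ because the integrand is convex in $x$, and $0<G(x)<a$
for $x>0$. The continuous function $\sqrt{1-x^2}\,G(x)$ vanishes at $0$ and $1$
and is positive in between. We fix a maximizer $u\in\,]0,1[$ and set
\begin{align}
V\eqdef\sqrt{1-u^2}\,G(u).
\end{align}
The maximum in~\eqref{eq:max} is $\sqrt2V$, and $V<a$ gives the inequality
there. It remains to show that $\Cn$ and the supremum in~\eqref{eq:sup} both
equal $\sqrt2V$.

\subsection{Achievability proof}
\label{sec:ach}
There are two steps.
\begin{enumerate}
\item On-off keying, with the codebook as the key, achieves every throughput
below $\sqrt2V$. This is all that Theorem~\ref{th:main} requires.
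\item The same holds with a fixed codebook and a short uniform key, as in the
construction of~\cite{TSB}.
\end{enumerate}

\subsubsection{Step one: a random coding argument}
Fix $\zeta\in\,]0,1/2[$. By~\eqref{eq:kernel},
$\chi\eqdef\chi_2(q_u\Vert q_0)=u^2/(1-u^2)$. For $n$ large, define
\begin{align}
\alpha\eqdef\sqrt{\frac{2\delta}{n\chi}}<1,\qquad
f\eqdef(1-\alpha)q_0+\alpha q_u,\qquad r\eqdef(1-\alpha)p_0+\alpha p_u,
\end{align}
and let $M_n\eqdef\lceil e^{(1-2\zeta)n\alpha g(u)}\rceil$. Note that
$n\alpha g(u)=\sqrt2V\sqrt{n\delta}$. Draw $M_n$ codewords with independent
entries, each equal to $u$ with probability $\alpha$ and to $0$ otherwise, and
let $S$ be this codebook. Then $\qh=f^\pn$.

The function $\phi\eqdef f/q_0-1$ satisfies $\phi\geq-\alpha$,
$\E_{q_0}[\phi]=0$, and $\E_{q_0}[\phi^2]=\alpha^2\chi$. Taylor's theorem gives
$(1+\phi)\log(1+\phi)\leq\phi+\phi^2/(2(1-\alpha))$, and so
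\begin{align}
\label{eq:covert}
D_n=n\D{f}{q_0}\leq\frac{n\alpha^2\chi}{2(1-\alpha)}=\frac{\delta}{1-\alpha}.
\end{align}

The receiver scores a codeword on its nonzero positions only,
\begin{align}
\Lambda(\mathbf x,\mathbf y)\eqdef\sum_{i=1}^n\ind{x_i=u}\log\frac{p_u(y_i)}{r(y_i)},
\end{align}
and chooses a message with the highest score. A codeword $\bX'$ that was not
sent is independent of $\bY\sim r^\pn$, so $\E[e^{\Lambda(\bX',\bY)}]=1$. With
$\gamma\eqdef(1-\zeta)n\alpha g(u)$, Markov's inequality and the union bound give
\begin{align}
\label{eq:error}
\epsilon_n\leq\Prob\big(\Lambda(\bX,\bY)\leq\gamma\big)+(M_n-1)e^{-\gamma}.
\end{align}
The last term is at most $e^{-\zeta n\alpha g(u)}\to0$. Both $p_0(y)$ and
$p_u(y)$ lie in $[e^{-au-y},1]$, hence so does $r(y)$, and
$|\log(p_u(y)/r(y))|\leq au+y$. Therefore $\Lambda(\bX,\bY)/(n\alpha)$ has mean
$\D{p_u}{r}$, which tends to $g(u)$ by dominated convergence, and variance at
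most $\E_{p_u}[(au+Y)^2]/(n\alpha)\to0$. By Chebyshev's inequality, the first
term in~\eqref{eq:error} also vanishes.

Thus~\eqref{eq:def} holds with $R=(1-2\zeta)\sqrt2V$. Letting $\zeta\to0$ proves
$\Cn\geq\sqrt2V$.

\subsubsection{Step two: shortening the key}
Let $d\eqdef\D{q_u}{q_0}=u-\log(1+u)$ and
$K_n\eqdef\lceil e^{(1+\zeta)n\alpha d}/M_n\rceil$. Draw $K_n$ independent
codebooks as above, make them public, and let a uniform key select one of them.
The bound~\eqref{eq:error} still holds on average over the draw. Given $S$, $W$,
$\bX$, and $\bZ$, the other codewords keep their original law, so the
conditional mean of $\qh(\bZ)$ is at most $f^\pn(\bZ)+q_{\bX}(\bZ)/(K_nM_n)$.
For $s\in\,]0,1]$, Jensen's inequality and $\log(1+y)\leq y^s/s$ then yield
\begin{align}
\label{eq:res}
\E[D_n]\leq n\D{f}{q_0}+\E\Big[\log\Big(1+\frac{q_{\bX}(\bZ)}{K_nM_nf^\pn(\bZ)}\Big)\Big]
\leq\frac{\delta}{1-\alpha}+\frac{m^n}{s(K_nM_n)^s},
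\end{align}
where $m\eqdef(1-\alpha)\E_{q_0}[(1+\phi)^{-s}]+\alpha\E_{q_u}[(q_u/f)^s]$.

Since $\E_{q_u}[(q_u/q_0)^s]=(1+u)^{-s}/(1-su)=1+sd+O(s^2)$, we may fix $s$ so
that this quantity is at most $1+(1+\zeta/2)sd$. Moreover
$f\geq(1-\alpha)q_0$, and Taylor's theorem gives
$\E_{q_0}[(1+\phi)^{-s}]\leq1+O(\alpha^2)$ as before. Hence
$m\leq1+(1+\zeta/2)s\alpha d+O(1/n)$, and the last term in~\eqref{eq:res} is
$O(e^{-\zeta sn\alpha d/2})\to0$.

Choose $\eta_n>0$ with $\E[\epsilon_n]\leq\eta_n^2\to0$. Some realization of the
codebooks has $D_n+\epsilon_n/\eta_n\leq\delta+o(1)$, and it
satisfies~\eqref{eq:def} with the same $R$. Its key has $O(\sqrt n)$ bits. More
precisely, either $K_n=1$ or $\log(K_nM_n)\leq(1+\zeta)n\alpha d+\log2$, which
matches the size obtained in~\cite{TSB}.\footnote{A footnote in~\cite{TSB}
describes the key set as having size $O(M_n)$. That remark is not part of the
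theorem, and we do not claim it. The proof there gives
$\log(K_nM_n)=(1+\zeta)n\I(X;Z)$, and for our input
$n\I(X;Z)=n\alpha d-O(1)$.}

\subsection{Converse proof}
\label{sec:conv}
The converse has three steps.
\begin{enumerate}
\item A multiple of $q_u/q_0$ has variance $V^2$ under $q_0$, and an input
$x<1/u$ raises its mean by at least $g(x)$. This evaluates the supremum
in~\eqref{eq:sup}.
\item A small modification of this statistic works for all $x\geq0$ and has
exponential moments.
\item The Donsker--Varadhan inequality, applied to the sum of the modified
statistic over a block, gives $\Cn\leq\sqrt2V$.
\end{enumerate}

\subsubsection{Step one: a tangency argument}
For a function $\varphi$ on $[0,\infty[$ and $x>0$, define the mean shift per
unit energy
\begin{align}
\label{eq:shift}
\Delta_\varphi(x)\eqdef\frac{\E_{q_x}[\varphi]-\E_{q_0}[\varphi]}{x}
=\E\Big[\frac{\varphi((1+x)U)-\varphi(U)}{x}\Big],\qquad U\sim q_0,
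\end{align}
whenever the expectations are finite. Let $\kappa\eqdef(1-u^2)G(u)$ and
\begin{align}
h(z)\eqdef\frac{\kappa}{u}\,\frac{q_u(z)}{q_0(z)}
=\frac{\kappa}{u(1+u)}\exp\Big(\frac{uz}{1+u}\Big).
\end{align}

\begin{lemma}
\label{lm:tangent}
We have $\Var_{q_0}(h)=V^2$ and, for $0<x<1/u$,
\begin{align}
\Delta_h(x)=\frac{\kappa}{1-ux}\geq G(x).
\end{align}
\end{lemma}
\begin{proof}
By~\eqref{eq:kernel}, $\E_{q_x}[h]=\kappa/(u(1-ux))$ and
$\Var_{q_0}(h)=\kappa^2/(1-u^2)$, which gives both equalities. The derivative of
$\sqrt{1-x^2}\,G(x)$ vanishes at $u$, so $G'(u)=uG(u)/(1-u^2)$. It follows that
$\Delta_h(u)=G(u)$ and $\Delta_h'(u)=G'(u)$. The convex function $\Delta_h$ lies
above this common tangent, and the concave function $G$ lies below it.
\end{proof}

Now take $\mu\in\widetilde\Omega^{>0}$ and let $q_\mu\eqdef\E_\mu[q_X]$.
By~\eqref{eq:kernel}, the denominator in~\eqref{eq:sup} is
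$\sqrt{\chi_2(q_\mu\Vert q_0)}$. Lemma~\ref{lm:tangent} and the Cauchy--Schwarz
inequality give
\begin{align}
\E_\mu[g(X)]\leq\E_{q_\mu}[h]-\E_{q_0}[h]
=\E_{q_0}\Big[\Big(\frac{q_\mu}{q_0}-1\Big)\big(h-\E_{q_0}[h]\big)\Big]
\leq V\sqrt{\chi_2(q_\mu\Vert q_0)}.
\end{align}
The point mass at $u$ gives equality, so the supremum in~\eqref{eq:sup} is
$\sqrt2V$.

\subsubsection{Step two: a test function for all inputs}
\begin{lemma}
\label{lm:test}
For every $v>V$, there exist a continuous function $\psi$ on $[0,\infty[$,
bounded from below, and $t_0>0$ such that
\begin{align}
\E_{q_x}[\psi]&\geq g(x)&&\text{for all }x\geq0,\label{eq:dom}\\
\log\E_{q_0}[e^{t\psi}]&\leq v^2t^2/2&&\text{for all }t\in[0,t_0].\label{eq:mgf}
\end{align}
\end{lemma}
\begin{proof}
If $\varphi$ is convex, then $\Delta_\varphi$ is non-decreasing, because the
difference quotient in~\eqref{eq:shift} is. Since $\Delta_h(x)\to\infty$ as
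$x\uparrow1/u$, we can fix $b\in\,]0,1/u[$ with $\Delta_h(b)\geq a$. We replace
$h$ beyond a point $T>0$ by its tangent and add a linear term to make up for the
loss:
\begin{align}
\rho_T(z)&\eqdef\big(h(z)-h(T)-h'(T)(z-T)\big)\ind{z>T},\\
\varphi_T(z)&\eqdef h(z)-\rho_T(z)+\Delta_{\rho_T}(b)\,z.
\end{align}
As $h$ is positive, increasing, and convex, $\rho_T$ is non-decreasing and convex
with $0\leq\rho_T(z)\leq h(z)\ind{z>T}$, and $\varphi_T$ is positive, convex, and
Lipschitz. The function $z\mapsto z$ has mean shift $1$ per unit energy.
Therefore,
\begin{align}
\Delta_{\varphi_T}(x)&=\Delta_h(x)-\Delta_{\rho_T}(x)+\Delta_{\rho_T}(b)
\geq\Delta_h(x)\geq G(x)&&\text{for }0<x\leq b,\\
\Delta_{\varphi_T}(x)&\geq\Delta_{\varphi_T}(b)=\Delta_h(b)\geq a\geq G(x)
&&\text{for }x>b.
\end{align}
Hence $\psi\eqdef\varphi_T-\E_{q_0}[\varphi_T]$ satisfies~\eqref{eq:dom} for
every $T$.

Both $\E_{q_b}[h]$ and $\E_{q_0}[h^2]$ are finite. By dominated convergence,
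$\Delta_{\rho_T}(b)\to0$ and $\varphi_T\to h$ in $L^2(q_0)$ as $T\to\infty$. We
may thus fix $T$ with $\Var_{q_0}(\psi)<v^2$. Since $\psi$ grows at most
linearly, its moment generating function under $q_0$ is finite near $0$. As
$\psi$ is centered, $\log\E_{q_0}[e^{t\psi}]=\Var_{q_0}(\psi)\,t^2/2+O(t^3)$,
which gives~\eqref{eq:mgf}.
\end{proof}

\subsubsection{Step three: bounding the throughput}
Consider codes satisfying~\eqref{eq:def}. Fix $v>V$, and take $\psi$ and $t_0$
from Lemma~\ref{lm:test}. By Fano's inequality and data processing,
\begin{align}
\label{eq:fano}
(1-\epsilon_n)\log M_n-\log2\leq\I(W;\bY|S)\leq\I(\bX;\bY)
\leq\E\big[\D{p_{\bX}}{p_0^\pn}\big]=\sum_{i=1}^n\E[g(X_i)].
\end{align}
We next use~\eqref{eq:dom}, then the Donsker--Varadhan inequality (recalled in
the Appendix) with $P=\qh$, $Q=q_0^\pn$, and $\Psi(\mathbf z)=t\sum_i\psi(z_i)$,
and finally~\eqref{eq:mgf}. For $t\in\,]0,t_0]$, this gives
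\begin{align}
\label{eq:dv}
\sum_{i=1}^n\E[g(X_i)]\leq\E\Big[\sum_{i=1}^n\psi(Z_i)\Big]
\leq\frac{D_n+n\log\E_{q_0}[e^{t\psi}]}{t}\leq\frac{D_n}{t}+\frac{nv^2t}{2}.
\end{align}
Choose $t=v^{-1}\sqrt{2D_n/n}$, which is at most $t_0$ for large $n$ because
$\limsup_nD_n\leq\delta$; if $D_n=0$, let $t\to0$ instead.
Combining~\eqref{eq:fano} and~\eqref{eq:dv}, we obtain
\begin{align}
(1-\epsilon_n)\log M_n-\log2\leq v\sqrt{2nD_n}.
\end{align}
The left side is $(1-o(1))\log M_n$, so $R\leq\sqrt2\,v$. Letting
$v\downarrow V$ proves $\Cn\leq\sqrt2V$ and completes the proof of
Theorem~\ref{th:main}.\hfill$\square$

\section{Conclusion}
The covert capacity of the non-coherent Rayleigh-fading channel follows from the
tangency of a concave curve and a convex curve. This tangency identifies on-off
keying as optimal, and it supplies a single statistic of the warden's output that
bounds the throughput of every code.

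\appendices
\section{The Donsker--Varadhan Inequality}
For completeness, we include the form of the inequality of~\cite{DV} used
in~\eqref{eq:dv}.
\begin{theorem}
Let $P$ and $Q$ be probability densities on $[0,\infty[^n$ with $Q>0$, and let
$\Psi$ be measurable and bounded from below. Then
$\E_P[\Psi]\leq\D{P}{Q}+\log\E_Q[e^\Psi]$.
\end{theorem}
\begin{proof}
For bounded $\Psi$, the claim is the inequality
$\D{P}{Qe^\Psi/\E_Q[e^\Psi]}\geq0$. In general, apply this to $\min(\Psi,k)$ and
let $k\to\infty$, using monotone convergence.
\end{proof}

\end{document}
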